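\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KR}{\mathcal{H}}
\newcommand{\rKR}{\overline{\mathcal{H}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\sgn}{sgn}

\title{Torsion in HOMFLY-PT homology arising from cabled braids}
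\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an oriented link and let $\rKR(L)$ be its reduced triply graded Khovanov--Rozansky homology with integer coefficients. We show that $\rKR(L)$ need not be torsion-free, even when $L$ is the closure of a positive braid. Every finite abelian group occurs as the torsion subgroup in some tridegree for some link. For every prime $p$ we construct a knot whose homology has $p$-torsion. The proofs identify varieties of flags attached to certain braids with spaces of pairs of coprime polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta$ be a braid on $n$ strands and let $L$ be its closure. Khovanov and Rozansky \cite{KR} attached to $L$ a triply graded vector space over $\Q$ whose Euler characteristic is the HOMFLY-PT polynomial. Khovanov \cite{Kh} expressed it through the Hochschild homology of Soergel bimodules, and Krasner \cite{Kr} proved that it can be defined as a link invariant over $\Z$. We write $\rKR(L;\Bbbk)$ for the reduced version with coefficients in $\Bbbk$, and $\rKR(L)$ when $\Bbbk=\Z$. This paper is about whether $\rKR(L)$ can have torsion, and if so at which primes.

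The known evidence points in both directions. The recursions of Elias, Hogancamp and Mellit \cite{EH,Me,HM} work over $\Z$ and show that the homology of positive torus links is torsion-free. On the other hand, Khovanov homology has torsion of arbitrarily large order \cite{MS}. Also, Williamson \cite{Wi} proved that indecomposable Soergel bimodules of type $A$ change upon reduction modulo very large primes. Neither result produces torsion in $\rKR(L)$, and we know of no earlier example of such torsion, at any prime.

Our approach is geometric. To a positive braid $\beta$ one attaches a variety $X_\beta$ of closed chains of flags, with an action of a torus $T$. Over $\Q$, its equivariant homology computes one extreme Hochschild degree of the link homology. This circle of ideas is due to Webster--Williamson \cite{WW}, Shende--Treumann--Zaslow \cite{STZ}, Galashin--Lam \cite{GL} and Trinh \cite{Tr}. We prove the integral statements that we need from a torus action and the vanishing of odd homology. We then find braids for which $X_\beta$ is, up to group actions, the complement of a resultant hypersurface. The main results are as follows.

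\begin{enumerate}
\item For each $m\geq 2$ there is a positive braid on $2m+1$ strands whose closure is a two-component link $L_m$, such that $\rKR(L_m)$ is $\Z/m$ in one tridegree (Theorem \ref{th:link}).
\item Every finite abelian group is the torsion subgroup of $\rKR(L)$ in some tridegree, for some positive braid closure $L$ (Corollary \ref{cor:all}).
\item For each prime $p$ there is a positive braid on $2p+3$ strands whose closure is a knot $K_p$, such that $\rKR(K_p)$ has $p$-torsion. The trigraded dimensions of $\rKR(K_p;\F_p)$ and $\rKR(K_p;\Q)$ are different (Theorem \ref{th:knot}).
\end{enumerate}

The links $L_m$ are cables of the $(2,4)$ torus link. Similar cabled braids, with two strands in each cable, were used by Casals and Ng \cite{CN} to construct Lagrangian fillings. The topology of pairs of coprime polynomials was studied by Segal \cite{Se}, by Cohen, Cohen, Mann and Milgram \cite{CCMM}, and by Vassiliev \cite{Va}. In the case of knots we use Vassiliev's method of resolving the resultant.

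\subsection{Outline}
Section \ref{sec:back} fixes conventions for link homology, flags and equivariant homology. Section \ref{sec:lem} relates the integral link homology of a positive braid to the variety $X_\beta$. In section \ref{sec:cable} we define two families of braids and determine their varieties. The results on links are proved in section \ref{sec:link} and the result on knots in section \ref{sec:knot}. Section \ref{sec:ex} works out the smallest cases.

\tableofcontents

\section{Background}\label{sec:back}

All varieties are reduced and defined over $\C$. Homology has integer coefficients unless others are indicated. We put $U=\C^n$ and $G=GL(U)$. Let $E$ be the standard flag in $U$, let $B\subset G$ be its stabilizer, and let $T\subset B$ be the diagonal torus.

\subsection{HOMFLY-PT homology}\label{ss:homfly}
Let $R=\Z[x_1,\dots,x_n]$, with $\deg x_j=2$. For the simple transposition $s_i$ let $\sB_i=R\otimes_{R^{s_i}}R$. To the braid generator $\sigma_i$ we attach the complex of $R$-bimodules
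\[
R\longrightarrow \sB_i,\qquad 1\longmapsto x_i\otimes 1-1\otimes x_{i+1},
\]
placed in cohomological degrees $0$ and $1$. The internal gradings are shifted to make the map homogeneous. Overall shifts of the gradings play no role in this paper and we omit them.

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ be a positive braid word and let $[r]=\{1,\dots,r\}$. The tensor product over $R$ of the complexes of the letters is the Rouquier complex $\mathsf F(\beta)$. Its term of degree $s$ is $\bigoplus_{|I|=s}\sB_I$, where $I\subset[r]$ and $\sB_I$ is the ordered tensor product of the $\sB_{i_t}$ with $t\in I$. For an integral domain $\Bbbk$ put
\[
\KR^{a,s}(\beta;\Bbbk)=H^s\big(\HH^a(\mathsf F(\beta)\otimes\Bbbk)\big),
\]
where Hochschild cohomology over $R\otimes\Bbbk$ is applied term by term. The internal degree is the third grading. Up to a shift, this triply graded group depends only on the closure of $\beta$ \cite{KR,Kh,Kr}. We only need the case $a=0$, where
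\[
\HH^0(\mathsf M)=\{b\in \mathsf M\mid x_jb=bx_j\text{ for all }j\}.
\]
We write $C(\beta)=\HH^0(\mathsf F(\beta))$.

\begin{remark}
We follow Khovanov's choice of which crossing is positive. With the opposite choice, all links below should be replaced by their mirror images.
\end{remark}

We recall the reduced version; compare \cite{Ra}. Introduce variables $x_j^{(t)}$ for $1\leq j\leq n$ and $0\leq t\leq r$. Then $\sB_I$ is the quotient of the polynomial ring in these variables by the following relations. For $t\notin I$ we impose $x_j^{(t)}=x_j^{(t-1)}$ for all $j$. For $t\in I$ and $i=i_t$ we impose this for $j\neq i,i+1$, together with
\begin{equation}\label{eq:rel}
x_i^{(t)}+x_{i+1}^{(t)}=x_i^{(t-1)}+x_{i+1}^{(t-1)},\qquad
\big(x_i^{(t)}-x_i^{(t-1)}\big)\big(x_i^{(t)}-x_{i+1}^{(t-1)}\big)=0.
\end{equation}
Up to sign, the component $\sB_{I\setminus t}\to\sB_I$ of the differential is multiplication by $x_i^{(t-1)}-x_{i+1}^{(t)}$. Hochschild cohomology is computed by the Koszul complex on the elements $x_j^{(0)}-x_j^{(r)}$.

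All of these expressions lie in the subring generated by differences of variables. Carrying out the construction over this subring defines the reduced homology $\rKR^{a,s}(\beta;\Bbbk)$, and
\begin{equation}\label{eq:red}
\KR^{a,s}(\beta;\Bbbk)\cong\rKR^{a,s}(\beta;\Bbbk)\otimes_\Bbbk\Bbbk[x_1].
\end{equation}

\subsection{Chains of flags}
A pair of complete flags $(F,F')$ in $U$ has \emph{position} $u\in S_n$ if there is a basis $e_1,\dots,e_n$ with
\[
F_j=\langle e_1,\dots,e_j\rangle,\qquad F'_j=\langle e_{u(1)},\dots,e_{u(j)}\rangle\qquad\text{for all }j.
\]
Thus position $s_i$ means that the two flags differ exactly in their $i$-th subspace.

\begin{definition}
For $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$, let $\cX_\beta$ be the variety of sequences of flags $(F^0,\dots,F^r)$ such that $F^r=F^0$ and $(F^{t-1},F^t)$ has position $s_{i_t}$ for all $t$. Let $X_\beta\subset\cX_\beta$ be the subvariety where $F^0=E$.
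\end{definition}

We use a standard consequence of the Bruhat decomposition. Given a reduced word for $u$, the map sending a chain of that type to its two ends is an isomorphism onto the variety of pairs in position $u$. So in the definition of $\cX_\beta$, a segment of $\beta$ which is a reduced word may be replaced by a single condition of position.

\subsection{Equivariant homology}\label{ss:equiv}
For a linear algebraic group $H$ acting on a variety $X$, let $\CH^H_*(X)$ and $H^H_*(X)$ be the equivariant Chow groups and the equivariant Borel--Moore homology \cite{EG}. For $H=T$ they are, in each degree and up to a shift, the ordinary groups of $X\times^T(\C^N\setminus0)^n$ for large $N$. Up to a shift, both theories are unchanged by passing to an equivariant affine space bundle, or to the quotient by a normal subgroup for which $X$ is a principal bundle. Since $\cX_\beta=G\times^BX_\beta$, we obtain
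\begin{equation}\label{eq:GT}
\CH^T_*(X_\beta)\cong\CH^G_*(\cX_\beta),\qquad H^T_*(X_\beta)\cong H^G_*(\cX_\beta).
\end{equation}

We call a $T$-variety \emph{paved} if it has a finite filtration by closed $T$-stable subvarieties whose successive differences are representations of $T$. For a paved variety, $H^T_*(X)$ vanishes in odd degrees and is free over $H_T^*(pt)=R$, with one generator for each cell. Moreover the cycle map $\CH^T_*(X)\to H^T_{2*}(X)$ is an isomorphism. These facts follow from \cite[Example 19.1.11]{Fu}, applied to the spaces $X\times^T(\C^N\setminus0)^n$.

\section{Lemmas on Bott--Samelson varieties}\label{sec:lem}

In this section $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ is any positive braid word. For $I\subset[r]$, let $S_I$ be the variety of sequences of flags $(F^0=E,F^1,\dots,F^r)$ such that $F^t_j=F^{t-1}_j$ unless $t\in I$ and $j=i_t$. It is a tower of $\PP^1$-bundles. Let $Z_I\subset S_I$ be the closed subvariety where $F^r=E$. Then
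\begin{equation}\label{eq:cube}
Z_I\cap Z_J=Z_{I\cap J},\qquad X_\beta=Z_{[r]}\setminus\bigcup_{t\in[r]}Z_{[r]\setminus t}.
\end{equation}

Let $x_j^{(t)}$ be the equivariant first Chern class of the dual of $F^t_j/F^t_{j-1}$. The projective bundle formula gives exactly the relations of subsection \ref{ss:homfly}, so
\[
H_T^*(S_I)=\sB_I .
\]
For $t\in I$ and $i=i_t$, the divisor $S_{I\setminus t}\subset S_I$ is the zero scheme of the natural map $F^{t-1}_i/F^{t-1}_{i-1}\to F^t_{i+1}/F^t_i$. Its class is $x_i^{(t-1)}-x_{i+1}^{(t)}$. Hence the components of the differential of $\mathsf F(\beta)$ are the Gysin maps, up to sign.

The next lemma is a special case of Soergel's full faithfulness theorem \cite{So}. We include a proof because we need it over $\Z$.

\begin{lemma}\label{lm:hom}
The variety $Z_I$ is paved. For every integral domain $\Bbbk$, pushforward to $S_I$ gives an isomorphism
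\[
H^T_*(Z_I)\otimes\Bbbk\xrightarrow{\ \sim\ }\HH^0(\sB_I\otimes\Bbbk).
\]
\end{lemma}

\begin{proof}
Choose a regular cocharacter of $T$ whose attracting cells in the flag variety are the $B$-orbits. In particular the attracting cell of $E$ is $\{E\}$. The fixed points of this cocharacter on $S_I$ are sequences of coordinate flags, so they are finite in number. As $S_I$ is smooth and projective, its attracting cells pave it \cite{BB}.

The map $S_I\to G/B$ given by $F^r$ is equivariant. Therefore a point of $S_I$ lies in $Z_I$ if and only if its limit does. So $Z_I$ and $S_I\setminus Z_I$ are unions of cells, and both are paved. By the vanishing of odd homology and Poincar\'e duality on $S_I$, we have a short exact sequence
\[
0\to H^T_*(Z_I)\to\sB_I\to H^T_*(S_I\setminus Z_I)\to0.
\]
This is a sequence of bimodules, where $x_j$ acts on the left by $x_j^{(0)}$ and on the right by $x_j^{(r)}$. All three terms are free abelian groups, so it stays exact after tensoring with $\Bbbk$.

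On $Z_I$ we have $F^r=F^0$, so the two actions agree on the first term. The last term has a filtration by sub-bimodules with one subquotient for each cell. Consider a cell whose fixed point has $(E,F^r)$ in position $u\neq1$. Its subquotient is $R$, on which $x_j$ acts on the left by $x_j$ and on the right by $x_{u(j)}$. For some $j$ the element $x_j-x_{u(j)}$ is nonzero in the domain $R\otimes\Bbbk$. So $\HH^0$ vanishes on each subquotient, and hence on the last term, after tensoring with $\Bbbk$. The lemma follows because $\HH^0$ is left exact.
\end{proof}

Thus $C(\beta)$ is the complex
\begin{equation}\label{eq:complex}
H^T_*(Z_\emptyset)\to\bigoplus_{|I|=1}H^T_*(Z_I)\to\cdots\to\bigoplus_{|I|=r-1}H^T_*(Z_I)\to H^T_*(Z_{[r]}),
\end{equation}
whose differential is the alternating sum of the pushforward maps. It is a complex of free abelian groups, and $C(\beta)\otimes\Bbbk$ computes $\KR^{0,*}(\beta;\Bbbk)$.

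\begin{theorem}\label{th:chow}
There is an isomorphism of graded groups $\KR^{0,r}(\beta)\cong\CH^T_*(X_\beta)$. Under it, lowering the dimension of a cycle by $1$ raises the internal degree by $2$.
\end{theorem}

\begin{proof}
The left side is the cokernel of the last map in \eqref{eq:complex}. The $Z_I$ are paved, so we may replace homology by Chow groups in that map. By \eqref{eq:cube} and the right exact localization sequence for Chow groups, the cokernel is $\CH^T_*(X_\beta)$.
\end{proof}

\begin{theorem}\label{th:detect}
Let $p$ be a prime. If $H^T_*(X_\beta)$ has $p$-torsion, then so does $\rKR^{0,*}(\beta)$.
\end{theorem}

\begin{proof}
Fix a degree in which $H^T_*(X_\beta)$ has $p$-torsion. For large $N$ let $Z_I'=Z_I\times^T(\C^N\setminus0)^n$. This is a projective variety with an affine paving. Hence $H_i(Z'_I;\Q)$ is a pure Hodge structure of weight $-i$.

By \eqref{eq:cube}, the pair $\big(Z'_{[r]},\bigcup_tZ'_{[r]\setminus t}\big)$ has a Mayer--Vietoris spectral sequence with $r+1$ columns. In a range of degrees which grows with $N$, its first page is \eqref{eq:complex}, its second page is $\KR^{0,*}(\beta)$, and it converges to $H^T_*(X_\beta)$. Over $\Q$ it is a spectral sequence of mixed Hodge structures \cite[\S8.3]{De}. The differential $d_s$ goes from a subquotient of a sum of groups $H_i(Z'_I)$ to a subquotient of a sum of groups $H_{i+s-1}(Z'_J)$. For $s\geq2$ the weights differ, so $d_s\otimes\Q=0$.

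Now localize at $p$, and suppose that the second page is torsion-free. A map into a torsion-free group which vanishes rationally is zero. By induction on $s$, all $d_s$ with $s\geq2$ vanish. The abutment then has a finite filtration with torsion-free subquotients, contrary to our choice of degree. So $\KR^{0,*}(\beta)$ has $p$-torsion, and by \eqref{eq:red} so does $\rKR^{0,*}(\beta)$.
\end{proof}

\section{Cabled braids and pairs of polynomials}\label{sec:cable}

\subsection{The braids}
For $a+b=n$ let
\[
\tau_{a,b}=(\sigma_a\sigma_{a-1}\cdots\sigma_1)(\sigma_{a+1}\sigma_a\cdots\sigma_2)\cdots(\sigma_{n-1}\sigma_{n-2}\cdots\sigma_b).
\]
This braid crosses a cable of $a$ strands with a cable of $b$ strands. It is a reduced word for the permutation with one-line notation $(a+1,\dots,n,1,\dots,a)$. We use the same symbol for a reduced word and for its permutation. A pair $(F,F')$ has position $\tau_{a,b}$ if and only if
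\begin{equation}\label{eq:tau}
U=F_a\oplus F'_b,\qquad F'_i=F'_b\cap F_{a+i}\ \ (i\leq b),\qquad F'_{b+j}=F'_b+F_j\ \ (j\leq a).
\end{equation}
Indeed, the conditions are clearly necessary. If they hold, the required basis consists of a basis of $F_a$ adapted to $F$, followed by a basis of $F'_b$ adapted to $F'$.

From now on let $m\geq2$, $k=m+1$ and $n=k+m$. Put
\[
\gamma=(\sigma_1\sigma_2\cdots\sigma_{k-1})(\sigma_{n-1}\sigma_{n-2}\cdots\sigma_{k+1}).
\]
Let $\tau'$ be the word $\tau_{m,k}$ with its last letter $\sigma_k$ deleted. It is a reduced word for the permutation
\begin{equation}\label{eq:tauprime}
(m+1,\dots,n-1,\;1,\;n,\;2,\dots,m).
\end{equation}

\begin{definition}
We define positive braids on $2m+1$ strands by
\[
\beta_m=\tau_{k,m}\,\tau_{m,k}\,\tau_{k,m}\,\tau_{m,k}\,\gamma,\qquad
\kappa_m=\tau_{k,m}\,\tau_{m,k}\,\tau_{k,m}\,\tau'\,\gamma .
\]
\end{definition}

The permutations $\tau_{k,m}$ and $\tau_{m,k}$ are inverse to each other. So the permutation of $\beta_m$ is $\gamma$, which has two cycles, and the closure $L_m$ of $\beta_m$ has two components. The permutation of $\kappa_m$ is $s_k\gamma$. This is a Coxeter element of $S_n$, so the closure of $\kappa_m$ is a knot.

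\subsection{From flags to cyclic vectors}
Let $\mathcal D$ be the variety of tuples $(V,W,\phi,\psi,v,w)$ of the following kind.
\begin{enumerate}
\item $U=V\oplus W$, with $\dim V=k$ and $\dim W=m$.
\item $\phi:V\to W$ and $\psi:W\to V$ are linear maps.
\item $v\in V$ is a cyclic vector for $M=1-\psi\phi$, and $w\in W$ is a cyclic vector for $N=1-\phi\psi$.
\end{enumerate}
The group $G$ acts on $\mathcal D$, and $H=\C^\times\times\C^\times$ acts freely by rescaling $v$ and $w$. Note that $\det M=\det N$.

\begin{proposition}\label{pr:cyclic}
There are $G$-equivariant isomorphisms
\[
\cX_{\beta_m}\cong\{\det N\neq0\}/H,\qquad\cX_{\kappa_m}\cong\{\det N=0\}/H,
\]
where the sets in braces are taken inside $\mathcal D$.
\end{proposition}

\begin{proof}
A point of either variety is a cycle of five flags $F^0,\dots,F^4$. The positions of $(F^0,F^1)$, $(F^1,F^2)$, $(F^2,F^3)$ and $(F^4,F^0)$ are $\tau_{k,m}$, $\tau_{m,k}$, $\tau_{k,m}$ and $\gamma$. The position of $(F^3,F^4)$ is $\tau_{m,k}$ for $\beta_m$, and $\tau'$ for $\kappa_m$.

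\emph{Step 1: the first four flags.} Put
\[
P=F^0_k,\qquad W=F^1_m,\qquad V=F^2_k,\qquad P'=F^3_m.
\]
By \eqref{eq:tau} we have $U=P\oplus W=W\oplus V=V\oplus P'$. So $P$ is the graph of a map $\phi:V\to W$, and $P'$ is the graph of a map $\psi:W\to V$. Let $V_j=F^2_j$ for $j\leq k$ and $W_i=F^1_i$ for $i\leq m$. Write $\Gamma_\phi(V_j)$ for the graph of $\phi|_{V_j}$, and similarly for $\psi$. The remaining conditions in \eqref{eq:tau} say exactly that
\begin{align*}
F^0_j&=\Gamma_\phi(V_j), & F^0_{k+i}&=P+W_i, & F^1_{m+j}&=W+V_j,\\
F^3_i&=\Gamma_\psi(W_i), & F^3_{m+j}&=P'+V_j, & F^2_{k+i}&=V+W_i.
\end{align*}
Hence giving $F^0,\dots,F^3$ amounts to giving $V,W,\phi,\psi$, together with arbitrary complete flags $V_\bullet$ in $V$ and $W_\bullet$ in $W$.

The composite $V\cong P\to U/P'\cong V$ sends $y$ to $y-\psi\phi y$, so it is $M$. In the same way the composite $W\cong P'\to U/P\cong W$ is $N$.

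\emph{Step 2: the factor $\gamma$.} The word $\gamma$ does not contain $\sigma_k$, so $F^4_k=P$. Therefore
\[
F^4_j=\Gamma_\phi(V'_j),\qquad F^4_{k+i}=P+W'_i
\]
for complete flags $V'_\bullet$ in $V$ and $W'_\bullet$ in $W$. A chain of type $\gamma$ from $F^4$ to $F^0$ replaces $V'_1,V'_2,\dots$ by $V_1,V_2,\dots$ in this order. It then replaces $W'_{m-1},W'_{m-2},\dots$ by $W_{m-1},W_{m-2},\dots$. Such a chain exists if and only if
\begin{align}
V_j&\subset V'_{j+1},\quad V_j\neq V'_j &&(1\leq j<k),\label{eq:coxV}\\
W'_i&\subset W_{i+1},\quad W'_i\neq W_i &&(1\leq i<m).\label{eq:coxW}
\end{align}

\emph{Step 3: the braid $\beta_m$.} By \eqref{eq:tau} and step 1, $(F^3,F^4)$ has position $\tau_{m,k}$ if and only if $M$ and $N$ are invertible, $MV'_j=V_j$ for all $j$, and $NW_i=W'_i$ for all $i$.

Suppose that $MV'_j=V_j$ for $j<k$ and that \eqref{eq:coxV} holds. Then $V'_{j+1}=V'_j+MV'_j$. So a vector $v$ spanning $V'_1$ is cyclic, and
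\begin{equation}\label{eq:krylov}
V'_j=\langle v,Mv,\dots,M^{j-1}v\rangle,\qquad V_j=\langle Mv,\dots,M^jv\rangle\qquad(j<k).
\end{equation}
Conversely, for any cyclic vector $v$, these formulas define flags with those properties. This argument does not use the invertibility of $M$.

The same argument applies to $N$ and \eqref{eq:coxW}. It shows that $W_\bullet$ and $W'_\bullet$ are equivalent to the line $W_1$, which must be spanned by a cyclic vector $w$. This gives the first isomorphism.

\emph{Step 4: the position $\tau'$.} We claim that $(F^3,F^4)$ has position $\tau'$ if and only if
\begin{enumerate}
\item[(a)] $MV'_j=V_j$ for $j<k$,
\item[(b)] $\ker N=W_1$,
\item[(c)] $W'_i=W'_1+NW_i$ for $1\leq i\leq m$.
\end{enumerate}
By step 1 these conditions are equivalent, in order, to
\[
F^4_j+P'=F^3_{m+j},\qquad P\cap P'=F^3_1,\qquad F^4_{k+i}=F^4_{k+1}+F^3_i.
\]
By \eqref{eq:tauprime} these hold for a pair in position $\tau'$.

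Conversely, assume that they hold. Choose a basis $e_1,\dots,e_m$ of $P'$ adapted to $F^3$, a basis $e_{m+1},\dots,e_{n-1}$ of $F^4_{k-1}$ adapted to $F^4$, and a vector $e_n\in F^4_{k+1}\setminus P$. By (a), the vectors $e_1,\dots,e_{m+j}$ form a basis of $F^3_{m+j}$ for $j<k$. By (b) we have $e_1\in P$, so $P=\langle e_{m+1},\dots,e_{n-1},e_1\rangle$. By (c) we have $F^4_{k+i}=P+\langle e_n,e_2,\dots,e_i\rangle$. For $i=m$ this shows that the $e_j$ span $U$. So they form a basis exhibiting the position \eqref{eq:tauprime}, and the claim is proved.

\emph{Step 5: the braid $\kappa_m$.} As in step 3, conditions (a) and \eqref{eq:coxV} say that $V_\bullet$ and $V'_\bullet$ are given by \eqref{eq:krylov} for a cyclic vector $v$, which is unique up to a scalar.

Assume (b), (c) and \eqref{eq:coxW}, and let $w$ span $W'_1$. By \eqref{eq:coxW} we have $W_{i+1}=W_i+W'_i$. Induction on $i$ gives
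\begin{equation}\label{eq:krylovW}
W'_i=\langle w,Nw,\dots,N^{i-1}w\rangle,\qquad W_i=\ker N+W'_{i-1}\qquad(1\leq i\leq m).
\end{equation}
In particular $w$ is cyclic and $\det N=0$.

Conversely, let $\det N=0$ and let $w$ be cyclic. Write the characteristic polynomial of $N$ as $zf(z)$. Then $\ker N$ is the line spanned by $f(N)w$. Since $f$ is monic of degree $m-1$, this line is not contained in $\langle w,\dots,N^{m-2}w\rangle$. Hence \eqref{eq:krylovW} defines two complete flags, and they satisfy (b), (c) and \eqref{eq:coxW}. This gives the second isomorphism.

In both cases the bijection and its inverse are built from sums, intersections, images and kernels of constant dimension. So they are morphisms of varieties.
\end{proof}

\subsection{From cyclic vectors to polynomials}
Let $Q$ be the variety of pairs $(g,h)$ of coprime polynomials in $\C[z]$, where $g$ is monic of degree $m$ and $\deg h<m$. Let $(s,t)\in H$ act on $Q$ by $(g,h)\mapsto(g,ts^{-1}h)$.

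\begin{lemma}\label{lm:poly}
There is an $H$-equivariant map $\mathcal D\to Q$ which is a trivial principal $G$-bundle.
\end{lemma}

\begin{proof}
Take a point of $\mathcal D$. As $M$ has a cyclic vector, the kernel of $\psi\phi=1-M$ has dimension at most $1$. So $\psi\phi$ has rank at least $k-1=m$, and $\phi$ is surjective. Since $\phi M=N\phi$, the vector $\phi v$ is cyclic for $N$.

Let $g$ be the characteristic polynomial of $N$. Then that of $M$ is $(z-1)g$. The cyclic vectors $v$ and $\phi v$ give identifications
\[
V=\C[z]/((z-1)g),\qquad W=\C[z]/(g),
\]
under which $v=1$, and $M$ and $N$ are multiplication by $z$. The map $\phi$ becomes the projection. As $\phi$ is surjective and $\psi\phi=1-z$, the map $\psi$ is multiplication by $1-z$. The cyclic vector $w$ is the class of a unique polynomial $h$ of degree less than $m$, which is coprime to $g$.

Conversely, these formulas attach to each $(g,h)\in Q$ a tuple of the required kind on the vector space $\C[z]/((z-1)g)\oplus\C[z]/(g)$. So a point of $\mathcal D$ is equivalent to a point of $Q$ together with the basis
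\[
v,\ Mv,\ \dots,\ M^mv,\ \phi v,\ N\phi v,\ \dots,\ N^{m-1}\phi v
\]
of $U$, which can be arbitrary. Thus $\mathcal D\cong G\times Q$. Replacing $(v,w)$ by $(sv,tw)$ fixes $g$ and multiplies $h$ by $ts^{-1}$.
\end{proof}

We define two smooth varieties by
\begin{align*}
Y_m&=\{(g,h)\in Q\mid g(0)\neq0\}/\C^\times,\\
Y'_d&=\{(f,h)\mid f\text{ is monic of degree }d,\ \deg h\leq d,\ h(0)=1,\ \gcd(f,h)=1\}.
\end{align*}
In the first line $\C^\times$ rescales $h$.

\begin{theorem}\label{th:var}
Up to shifts of degree, there are isomorphisms of graded groups
\[
\CH^T_*(X_{\beta_m})\cong\CH_*(Y_m)\otimes\Z[x],\qquad
H^T_*(X_{\kappa_m})\cong H^{BM}_*(Y'_{m-1})\otimes\Z[x],
\]
where $x$ lowers complex dimension by one.
\end{theorem}

\begin{proof}
By \eqref{eq:GT} and Proposition \ref{pr:cyclic}, the left sides are the $(G\times H)$-equivariant groups of $\{\det N\neq0\}$ and $\{\det N=0\}$. By Lemma \ref{lm:poly}, these are the $H$-equivariant groups of the subvarieties $\{g(0)\neq0\}$ and $\{g(0)=0\}$ of $Q$.

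The group $H$ is the product of its diagonal, which acts trivially on $Q$, and its second factor, which acts freely by rescaling $h$. The diagonal contributes the factor $\Z[x]$. The quotient of the first subvariety by the second factor is $Y_m$. On the second subvariety we write $g=zf$. Then $h$ is coprime to $g$ if and only if $h(0)\neq0$ and $h$ is coprime to $f$. Normalizing $h(0)=1$ identifies the quotient with $Y'_{m-1}$.
\end{proof}

\section{Existence of torsion for links}\label{sec:link}

\begin{proposition}\label{pr:chow}
The Chow ring of $Y_m$ is
\[
\CH^*(Y_m)=\Z[c]\Big/\Big(\tbinom mi\,c^i\ :\ 1\leq i\leq m\Big),
\]
where $c$ has codimension one.
\end{proposition}

\begin{proof}
Let $A_i$ be the variety of monic polynomials of degree $i$ with nonzero constant term. It is open in $\A^i$, so $\CH^*(A_i)=\Z$. Thus $\CH^*(A_m\times\PP^{m-1})=\Z[c]/(c^m)$, where $c$ is the hyperplane class, and restriction to a fibre $\PP^{m-1}$ is an isomorphism. The variety $Y_m$ is the complement in $A_m\times\PP^{m-1}$ of the closed set $D$ where $g$ and $h$ have a common root. We must find the image of $\CH_*(D)$.

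For $1\leq i\leq m-1$ consider
\[
\pi_i:D_i=A_i\times A_{m-i}\times\PP^{m-i-1}\to A_m\times\PP^{m-1},\qquad(f,g_1,[h_1])\mapsto(fg_1,[fh_1]),
\]
where $\deg h_1<m-i$. This map is proper, because multiplication $A_i\times A_{m-i}\to A_m$ is finite. Its image lies in $D$.

Let $Z\subset D$ be an irreducible closed subvariety, and let $i$ be the degree of $\gcd(g,h)$ at a general point of $Z$. Such a point has exactly one preimage under $\pi_i$. So $Z$ is the birational image of a subvariety of $D_i$. Hence $\bigoplus_i\CH_*(D_i)\to\CH_*(D)$ is surjective.

The group $\CH^*(D_i)$ is spanned by the powers of the hyperplane class, which is $\pi_i^*c$. By the projection formula, the image of $\CH_*(D)$ is the ideal generated by the classes $\pi_{i*}[D_i]$. Over a polynomial $g$ with distinct roots, $D_i$ consists of $\binom mi$ reduced copies of $\PP^{m-i-1}$, one for each monic divisor $f$ of $g$ of degree $i$. Each copy embeds linearly in $\PP^{m-1}$. So $\pi_{i*}[D_i]=\binom mi c^i$. The relation $c^m=0$ is the case $i=m$ of the statement.
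\end{proof}

\begin{theorem}\label{th:link}
Let $m\geq2$ and let $r=4m^2+6m-1$ be the length of $\beta_m$. Normalize the internal grading so that $\rKR^{0,r}(\beta_m)$ starts in degree $0$. Then this group is $\Z$ in degree $0$, it is cyclic of order
\[
\gcd\Big(\tbinom m1,\tbinom m2,\dots,\tbinom mj\Big)
\]
in degree $2j$ for $1\leq j<m$, and it is zero in all other degrees. In particular $\rKR(L_m)$ is $\Z/m$ in one tridegree.
\end{theorem}

\begin{proof}
By \eqref{eq:red} and Theorems \ref{th:chow} and \ref{th:var}, we have an isomorphism of graded groups
\[
\rKR^{0,r}(\beta_m)\otimes\Z[x_1]\cong\CH^*(Y_m)\otimes\Z[x],
\]
where $\CH^j$ has degree $2j$ and both variables have degree $2$. Both sides are bounded below and finitely generated in each degree. Finitely generated abelian groups can be cancelled from direct sums. So induction on the degree gives $\rKR^{0,r}(\beta_m)\cong\CH^*(Y_m)$. Now apply Proposition \ref{pr:chow}.
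\end{proof}

\begin{corollary}\label{cor:all}
Let $A$ be a finite abelian group. There is a positive braid closure $L$ such that $A$ is the torsion subgroup of $\rKR(L)$ in some tridegree.
\end{corollary}

\begin{proof}
We may assume that $A=\Z/m_1\oplus\dots\oplus\Z/m_e$ with $e\geq1$ and all $m_i\geq2$. Let $\beta$ be obtained by placing $\beta_{m_1},\dots,\beta_{m_e}$ side by side, and let $r$ be its length. All the bimodules involved are free abelian groups, so $C(\beta)=\bigotimes_iC(\beta_{m_i})$, the tensor product being over $\Z$.

The top cohomology of this complex is the tensor product of the top cohomologies of the factors. By Theorem \ref{th:link} and \eqref{eq:red}, the $i$-th of these is $\Z$ in degree $0$ and $\Z\oplus\Z/m_i$ in degree $2$. So $\KR^{0,r}(\beta)$ is $\Z$ in degree $0$ and $\Z^e\oplus A$ in degree $2$. By \eqref{eq:red} again, $\rKR^{0,r}(\beta)$ is $\Z^{e-1}\oplus A$ in degree $2$.
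\end{proof}

\section{Existence of torsion for knots}\label{sec:knot}

The variety $Y'_d$ is open in $\A^{2d}$, so its Chow ring is $\Z$ and Theorem \ref{th:chow} gives no torsion. We use Theorem \ref{th:detect} instead.

\subsection{Configuration spaces}
For an open set $\Omega\subset\C$, let $\Conf_j(\Omega)$ be the space of $j$-element subsets of $\Omega$. Let $\sgn$ be the local system on it with fibre $\Z$, on which a loop acts by the sign of the permutation that it induces. The computation in the next lemma is classical; see \cite{FN,Va}.

\begin{lemma}\label{lm:conf}
For every prime $p$, the group $H_c^{p+2}(\Conf_p(\C^\times);\sgn)$ has an element of order $p$.
\end{lemma}

\begin{proof}
We first treat $\Conf_p(\C)$, using the Fox--Neuwirth cells. There is one cell for each composition $(n_1,\dots,n_e)$ of $p$. It consists of the configurations lying on exactly $e$ vertical lines, with $n_i$ points on the $i$-th line from the left, and it has real dimension $p+e$. On each cell we order the points lexicographically, which trivializes $\sgn$. We orient the cell by the abscissas of the lines, followed by the imaginary parts of the points in this order. These cells compute Borel--Moore homology.

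The cell $(p)$ is the only one of dimension at most $p+1$. When the two lines of the cell $(i,p-i)$ come together, we reach the cell $(p)$ once for each of the $\binom pi$ shuffles. A shuffle changes the orientation by its sign. It changes the trivialization of $\sgn$ by the same sign. So the boundary of $(i,p-i)$ is $\pm\binom pi$ times $(p)$, and
\[
H^{BM}_{p+1}(\Conf_p(\C);\sgn)=\Z\Big/\gcd_{0<i<p}\tbinom pi=\Z/p.
\]
By the universal coefficient theorem, $H_c^{p+2}(\Conf_p(\C);\sgn)$ contains $\Z/p$.

Let $\Omega$ be the half plane $\operatorname{Re}z>0$. The open inclusions
\[
\Conf_p(\Omega)\subset\Conf_p(\C^\times)\subset\Conf_p(\C)
\]
induce maps on $H_c^*(-;\sgn)$. The composite inclusion is a homotopy equivalence, so by Poincar\'e duality the composite map is an isomorphism. Hence $H_c^*(\Conf_p(\C);\sgn)$ is a direct summand of $H_c^*(\Conf_p(\C^\times);\sgn)$.
\end{proof}

\subsection{Resolving the resultant}
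The proof of the following proposition is Vassiliev's simplicial resolution \cite{Va}, written in terms of sheaves.

\begin{proposition}\label{pr:res}
For $d\geq1$ there is an injective map
\[
H_c^{d+2}(\Conf_d(\C^\times);\sgn)\hookrightarrow H_c^{2d+2}(Y'_d).
\]
\end{proposition}

\begin{proof}
Let $\A=\A^{2d}$ be the space of all pairs $(f,h)$ with $f$ monic of degree $d$, $\deg h\leq d$ and $h(0)=1$. Let $\iota:Y'_d\to\A$ be the open inclusion. Put
\[
\widetilde D=\{(z,f,h)\in\C\times\A\mid f(z)=h(z)=0\}.
\]
Since $f$ is monic, $\widetilde D$ is finite over $\A$. Since $h(0)=1$, we have $z\neq0$ on $\widetilde D$.

For $j\geq0$, push forward to $\A$ the constant sheaf $\Z$ on the $j$-fold fibre power of $\widetilde D$ over $\A$. Let $\cA^j$ be the subsheaf of alternating sections. These are the sections which change sign under transpositions and vanish wherever two of the $j$ roots are equal. The \v Cech differential gives a complex
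\[
\cA^\bullet=[\,\Z_\A=\cA^0\to\cA^1\to\dots\to\cA^d\,].
\]
Its stalk at $(f,h)$ is the augmented cochain complex of the simplex whose vertices are the common roots of $f$ and $h$. This complex is exact if there is a common root, and is $\Z$ in degree $0$ otherwise. So $\cA^\bullet$ is a resolution of $\iota_!\Z$.

The quotient of the $j$-fold fibre power by $S_j$ is finite over $\A$. Consider its open part where the $j$ roots are distinct. Then $\cA^j$ is the pushforward of the extension by zero of $\sgn$ from this open part. A point of the open part is a set $S\in\Conf_j(\C^\times)$ together with polynomials
\[
f=f_1\prod_{\zeta\in S}(z-\zeta),\qquad h=h_1\prod_{\zeta\in S}(1-z/\zeta).
\]
Here $f_1$ is monic of degree $d-j$, $\deg h_1\leq d-j$ and $h_1(0)=1$. So the open part is $\Conf_j(\C^\times)\times\A^{2(d-j)}$, and
\[
H_c^i(\A;\cA^j[-j])=H_c^{\,i-j-4(d-j)}(\Conf_j(\C^\times);\sgn).
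\]

The space $\Conf_j(\C^\times)$ is a smooth affine variety of dimension $j$. So it has the homotopy type of a CW complex of dimension at most $j$ \cite{AF}. By Poincar\'e duality, its compactly supported cohomology with coefficients in any local system vanishes below degree $j$. Therefore $H_c^i(\A;\cA^j[-j])=0$ for $i<4d-2j$. For $j<d$ this range includes $i=2d+1$.

Now $\cA^d[-d]$ is a subcomplex of $\cA^\bullet$, and the quotient $\cA^{<d}$ is an iterated extension of the $\cA^j[-j]$ with $j<d$. Hence $H_c^{2d+1}(\A;\cA^{<d})=0$. By the long exact sequence, the map
\[
H_c^{2d+2}(\A;\cA^d[-d])\to H_c^{2d+2}(\A;\cA^\bullet)
\]
is injective. Its source and target are the two groups in the statement.
\end{proof}

\begin{theorem}\label{th:knot}
Let $p$ be a prime and let $K_p$ be the closure of the positive braid $\kappa_{p+1}$, which has $2p+3$ strands and $4p^2+14p+8$ crossings. Then $K_p$ is a knot and $\rKR^{0,*}(K_p)$ has $p$-torsion. Moreover, in some tridegree,
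\[
\dim\rKR(K_p;\F_p)>\dim\rKR(K_p;\Q).
\]
\end{theorem}

\begin{proof}
We saw in section \ref{sec:cable} that $K_p$ is a knot. By Lemma \ref{lm:conf} and Proposition \ref{pr:res}, $H_c^{2p+2}(Y'_p)$ has $p$-torsion. By the universal coefficient theorem, so does $H^{BM}_{2p+1}(Y'_p)$. Theorem \ref{th:var} with $m=p+1$ shows that $H^T_*(X_{\kappa_{p+1}})$ has $p$-torsion. The first assertion now follows from Theorem \ref{th:detect}.

Let $C=C(\kappa_{p+1})$ and $\overline C=C/x_1C$. By Lemma \ref{lm:hom} and subsection \ref{ss:homfly}, $\overline C$ is a complex of free abelian groups, of finite rank in each internal degree, and $\overline C\otimes\Bbbk$ computes $\rKR^{0,*}(K_p;\Bbbk)$. The second assertion follows from the universal coefficient theorem for $\overline C$.
\end{proof}

\begin{remark}
For knots we have shown that every prime occurs. We have not shown that every finite cyclic group occurs. Our argument also does not decide whether the homology of an algebraic link can have torsion.
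\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $m=2$, so that $k=3$ and $n=5$. Then
\[
\beta_2=(\sigma_3\sigma_2\sigma_1\sigma_4\sigma_3\sigma_2\cdot\sigma_2\sigma_1\sigma_3\sigma_2\sigma_4\sigma_3)^2\,\sigma_1\sigma_2\sigma_4,
\]
which has $27$ crossings. Write $g=z^2+az+b$ and $h=h_0+h_1z$. The variety $Y_2$ is the complement in $\{b\neq0\}\times\PP^1$ of the irreducible divisor
\[
h_0^2-ah_0h_1+bh_1^2=0.
\]
This divisor has degree $2$ on each fibre $\PP^1$. So $\operatorname{Pic}(Y_2)=\Z/2$, and this is the torsion given by Theorem \ref{th:link}.
\end{example}

\begin{example}
Table \ref{tab} lists the groups of Theorem \ref{th:link} for small $m$. The last five columns are indexed by the internal degree. All groups of higher degree vanish.

\begin{table}[h]
\caption{The group $\rKR^{0,r}(\beta_m)$}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|c|c|}
\hline
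$m$ & strands & $r$ & $0$ & $2$ & $4$ & $6$ & $8$\\
\hline
$2$ & $5$ & $27$ & $\Z$ & $\Z/2$ & $0$ & $0$ & $0$\\
$3$ & $7$ & $53$ & $\Z$ & $\Z/3$ & $\Z/3$ & $0$ & $0$\\
$4$ & $9$ & $87$ & $\Z$ & $\Z/4$ & $\Z/2$ & $\Z/2$ & $0$\\
$5$ & $11$ & $129$ & $\Z$ & $\Z/5$ & $\Z/5$ & $\Z/5$ & $\Z/5$\\
$6$ & $13$ & $179$ & $\Z$ & $\Z/6$ & $\Z/3$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{table}
\end{example}

\begin{example}
The knot $K_2$ is the closure of $\kappa_3$, which has $7$ strands and $52$ crossings. The variety $Y'_2\subset\A^4$ consists of the coprime pairs $f=z^2+az+b$, $h=1+h_1z+h_2z^2$. In this case Lemma \ref{lm:conf} is immediate, because
\[
H_c^4(\Conf_2(\C^\times);\sgn)\cong H_0(\Conf_2(\C^\times);\sgn)=\Z/2.
\]
By Proposition \ref{pr:res} this group embeds in $H_c^6(Y'_2)\cong H_2(Y'_2)$. So the $2$-torsion comes from the locus where $f$ and $h$ have two common roots, along which these roots can be exchanged.
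\end{example}

\end{document}
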